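\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{property}[theorem]{Property}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\erre}{\mathbb{R}}
\newcommand{\bph}{{\boldsymbol{\varphi}}}
\newcommand{\bphi}{{\boldsymbol{\phi}}}
\newcommand{\bmu}{{\boldsymbol{\mu}}}
\newcommand{\bu}{{\boldsymbol{u}}}
\newcommand{\bv}{{\boldsymbol{v}}}
\newcommand{\bw}{{\boldsymbol{w}}}
\newcommand{\bz}{{\boldsymbol{z}}}
\newcommand{\bg}{{\boldsymbol{g}}}
\newcommand{\bh}{{\boldsymbol{h}}}
\newcommand{\bff}{{\boldsymbol{f}}}
\newcommand{\bR}{{\mathbf{R}}}
\newcommand{\bS}{{\mathbf{S}}}
\newcommand{\bU}{{\mathbf{U}}}
\newcommand{\bG}{{\mathbf{G}}}
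\newcommand{\HH}{{\mathbf{H}}}
\newcommand{\VV}{{\mathbf{V}}}
\newcommand{\WW}{{\mathbf{W}}}
\newcommand{\zero}{{\boldsymbol{0}}}
\newcommand{\one}{{\boldsymbol{1}}}
\newcommand{\simap}{{\Delta_\circ}}
\newcommand{\simcl}{{\Delta_\bullet}}
\newcommand{\Pa}{\Psi^{(1)}}
\newcommand{\Pb}{\Psi^{(2)}}
\newcommand{\DPa}{\Psi^{(1)}_{\bph}}
\newcommand{\DPb}{\Psi^{(2)}_{\bph}}
\newcommand{\dt}{\partial_t}
\newcommand{\dn}{\partial_{\mathbf n}}
\newcommand{\eps}{\varepsilon}

\title{A short existence proof for a phase field model\\ of RNA-protein dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Two Cahn--Hilliard equations with Flory--Huggins potential, coupled with three
reaction-diffusion equations, describe how protein-RNA complexes form and
segregate. Grasselli, Scarpa and Signori proved that this system has a global
weak solution even though the complexes start from a pure phase. We give a short
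proof of their theorem. The $L^2$-norm of the phase variable grows at most
linearly in time, while its mean value leaves the pure phase at least linearly.
The two rates cancel in a single monotonicity inequality, which controls the
chemical potential. As a result, the chemical potential belongs to
$L^2(0,T;H^1)$, whereas only $L^p(0,T;H^1)$ with $p<2$ was known. General
singular potentials are covered as well, with one qualification. Their
$W^{2,r}$-regularity rests on an elliptic estimate that the original proof also
uses. We prove this estimate for potentials of Flory--Huggins type and show that
it can fail otherwise.
\end{abstract}

\section{Introduction}

Inside a cell, proteins bind to RNA and the resulting complexes condense into
droplets. In the model of \cite{GFGN}, a protein with concentration $P$ reacts
with two RNA species with concentrations $\bR=(R_1,R_2)$. The products are two
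complexes with volume fractions $\bph=(\varphi_1,\varphi_2)$ and chemical
potentials $\bmu=(\mu_1,\mu_2)$. Let $\Omega\subset\erre^d$, $d\in\{2,3\}$, be a
bounded connected open set with smooth boundary $\Gamma$, let $T>0$, and set
$Q:=\Omega\times(0,T)$. With the normalization of \cite{GSS}, the problem is
\begin{alignat}{2}
 \label{sys:1}
 &\dt\bph-\Delta\bmu=\bS,\qquad \bmu=-\Delta\bph+\Psi_\bph(\bph)
   &&\qquad\text{in }Q,\\
 \label{sys:2}
 &\dt P-\Delta P=-\bS\cdot\one,\qquad \dt\bR-\Delta\bR=-\bS
   &&\qquad\text{in }Q,\\
 \label{sys:3}
 &\dn\bph=\dn\bmu=\dn\bR=\zero,\qquad \dn P=0
   &&\qquad\text{on }\Gamma\times(0,T),\\
 \label{sys:4}
 &\bph(0)=\zero,\qquad P(0)=P_0,\qquad \bR(0)=\tfrac12(1-P_0)\one
   &&\qquad\text{in }\Omega.
\end{alignat}
Here $\one=(1,1)$, $\Psi_\bph$ is the gradient of the potential $\Psi$, and
\begin{equation}\label{source}
 \bS=(S_1,S_2)=\bS(\bph,P,\bR):=(c_1PR_1-c_2\varphi_1,\;c_3PR_2-c_4\varphi_2).
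\end{equation}
The potential is a regular perturbation of a convex function $\Pa$, which is
finite only on the closure $\simcl$ of the simplex
$\simap:=\{\bz\in\erre^2: z_1>0,\ z_2>0,\ z_1+z_2<1\}$. In the model, $\Pa$ is
the Flory--Huggins entropy, which we shift so that it is nonnegative:
\begin{equation}\label{FH}
 \Psi_{\rm FH}(\bz):=\ln3+\sum_{j=0}^2z_j\ln z_j,\qquad z_0:=1-z_1-z_2.
\end{equation}

The energy dissipation controls only $\nabla\bmu$. The classical bound on the
mean value of $\bmu$ (see \cite{KNP,MZ}) needs the mean value $\bph_\Omega$ to
stay in a compact subset of $\simap$, but here $\bph_\Omega$ starts at a vertex.
Grasselli, Scarpa and Signori \cite[Thm.~2.4]{GSS} overcame this obstacle and
found a weak solution with $\bmu\in L^p(0,T;H^1)$ for all $p<2$. They solve a
truncated Yosida approximation by a fixed point argument. They then use a
Moser-type argument, an estimate on the conjugate of the potential, and a
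separate analysis of small times. The last of these relies on an integral
inequality that is proved by partitioning the simplex. Their later paper
\cite{GSS2} treats scalar equations more directly. It keeps the singular
potential, shifts the initial datum, and uses the bound on the mean value to
close the energy estimate. The restriction $p<2$ remains.

Our proof rests on the two bounds
\[
 \operatorname{dist}(\bph_\Omega(t),\partial\simap)\ge ct,
 \qquad \|\bph(t)\|_{L^2(\Omega)}\le Ct.
\]
The first is in \cite{GSS}, where the second appears with $t^\alpha$,
$\alpha<1$, in place of $t$. If we compare $\bph(t)$ with one constant state by
monotonicity, the mean value of $\bmu$ is controlled by $\nabla\bmu$ times the
\emph{ratio} of these two quantities, plus a square-integrable function of time.
The ratio is bounded, so the usual energy estimate works on all of $(0,T)$. We
apply this to a time discretization with the exact potential, and none of the
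devices of \cite{GSS} listed above is needed.

Several ingredients are borrowed. Testing by $\bph$, the analysis of
$\bph_\Omega$, and the use of the combination $R_1+R_2-P$ come from \cite{GSS}.
The order of the estimates is that of \cite{GSS2}. Comparison with interior
states goes back to \cite{KNP,MZ}, and a scalar version in which the state
approaches the pure phase is in \cite{GSS2}. Time discretization was applied to
logarithmic multi-component systems in \cite{EL}, and the semi-implicit
treatment of the potential is in the spirit of \cite{Eyre}.

Section~\ref{sec:main} states the result and compares it with
\cite[Thm.~2.4]{GSS}. The proof is in Section~\ref{sec:proof}, except for an
elliptic estimate, which is proved in Appendix~\ref{app:A}.
Appendix~\ref{app:B} is not part of the proof. It shows that two facts used in
\cite{GSS} do not follow from the abstract assumptions printed there.

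\section{Notation and main results}\label{sec:main}

\subsection{Notation}

We write $H:=L^2(\Omega)$, $V:=H^1(\Omega)$ and
$W:=\{v\in H^2(\Omega):\dn v=0\}$, with the usual embedding $H\subset V^*$. Bold
letters denote vector-valued functions and their spaces. The inner product and
norm of $L^2(\Omega)$ are $(\cdot,\cdot)$ and $\|\cdot\|$, and $v_\Omega$ is the
mean value of $v$. The Poincar\'e--Wirtinger inequality reads
$\|v-v_\Omega\|\le C\|\nabla v\|$.

For $\lambda>0$, let $J_\lambda:=(I-\lambda\Delta)^{-1}:H\to W$ be the Neumann
resolvent, which acts componentwise on vectors. It is linear and preserves order,
constants and mean values. Moreover, $J_\lambda v\to v$ in $H$ as $\lambda\to0$.

We use two textbook facts about a proper, convex, lower semicontinuous function
$f:X\to[0,+\infty]$ on a separable Hilbert space. First, if $f^*$ is its convex
conjugate, then $u\in\partial f^*(w)$ if and only if $w\in\partial f(u)$. Second,
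if $D$ is a finite measure space, then $w$ is a subgradient of
$v\mapsto\int_Df(v)$ at $u$ in $L^2(D;X)$ if and only if $w\in\partial f(u)$
a.e.\ in $D$ (see \cite[Prop.~2.16]{Brezis}).

\subsection{Main result}

Our assumptions are the following.

\begin{enumerate}[label=\textbf{A\arabic*},ref=\textbf{A\arabic*}]
\item\label{A1}
$\Psi=\Pa+\Pb$, where $\Pb\in C^2(\erre^2)$ has an $L_0$-Lipschitz gradient. The
function $\Pa\in C^0(\simcl)\cap C^2(\simap)$ is convex and nonnegative, and is
extended by $+\infty$ outside $\simcl$. Its gradient $\DPa$ is maximal monotone,
that is, $\partial\Pa$ is empty on $\partial\simap$. Finally, for some
$C,\varrho>0$ and $q>2$,
\begin{equation}\label{growth}
 |\DPa(\bz)|\le C\,\frac{z_1+z_2}{\min\{z_1,z_2\}^{1+1/q}}
 \qquad\text{for all }\bz\in\simap\text{ with }z_1+z_2\le\varrho.
\end{equation}
\item\label{A2}
The constants $c_1,\dots,c_4$ in \eqref{source} are positive, and
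$\kappa:=(c_2+c_4)/\min\{c_1,c_3\}<1$.
\end{enumerate}

The entropy \eqref{FH} has partial derivatives $\ln z_i-\ln z_0$, so it clearly
satisfies \ref{A1}. In what follows, $r=6$ if $d=3$, while $r\in(1,\infty)$ is
arbitrary if $d=2$. The next property is needed only for the
$\WW^{2,r}$-regularity of $\bph$.

\begin{property}\label{ell}
There is $C_r>0$ such that
$\|\bu\|_{\WW^{2,r}(\Omega)}\le C_r(1+\|\bff\|_\VV)$ whenever $\bu\in\WW$,
$\bu\in\simap$ a.e., and $\bff:=-\Delta\bu+\DPa(\bu)\in\VV$.
\end{property}

\begin{proposition}\label{prop:ell}
The entropy \eqref{FH} has Property~\ref{ell}. More generally, $\Pa$ has it if
there are convex functions $\psi_0,\psi_1,\psi_2\in C^2((0,1])$ with
$\psi_j'(0^+)=-\infty$ such that
$\partial_i\Pa(\bz)-\psi_i'(z_i)+\psi_0'(1-z_1-z_2)$ is bounded on $\simap$ for
$i=1,2$.
\end{proposition}

\begin{theorem}[Existence of global weak solutions]\label{thm}
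Assume \ref{A1}--\ref{A2}, let $P_0$ satisfy
$\|1-2P_0\|_{L^\infty(\Omega)}\le1-\kappa$, and set
$c_*:=\frac\kappa8e^{-2(c_1+c_3)T}$. Then there is a quadruple
$(\bph,\bmu,P,\bR)$ with
\begin{align*}
 &\bph\in H^1(0,T;\VV^*)\cap L^\infty(0,T;\VV)\cap L^4(0,T;\WW),
   \qquad \bph\in\simap\ \text{ a.e.\ in }Q,\\
 &\bmu\in L^2(0,T;\VV),\\
 &P,R_1,R_2\in H^1(0,T;V^*)\cap L^2(0,T;V),
   \qquad c_*<P,R_1,R_2\le1\ \text{ a.e.\ in }Q,
\end{align*}
which satisfies \eqref{sys:4}, the equation $\bmu=-\Delta\bph+\Psi_\bph(\bph)$
a.e.\ in $Q$, and
\begin{equation}\label{weak}
\begin{aligned}
 \langle\dt\bph,\bv\rangle+(\nabla\bmu,\nabla\bv)&=(\bS(\bph,P,\bR),\bv),\\
 \langle\dt P,v\rangle+(\nabla P,\nabla v)&=-(\bS(\bph,P,\bR)\cdot\one,v),\\
 \langle\dt\bR,\bv\rangle+(\nabla\bR,\nabla\bv)&=-(\bS(\bph,P,\bR),\bv)
\end{aligned}
\end{equation}
for all $\bv\in\VV$ and $v\in V$, a.e.\ in $(0,T)$. If Property~\ref{ell} holds,
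as it does for \eqref{FH}, then also $\bph\in L^2(0,T;\WW^{2,r}(\Omega))$.
\end{theorem}

\begin{remark}\label{rem:compare}
These are the conclusions of \cite[Thm.~2.4]{GSS}, extended to the endpoints
$p=2$ and $\sigma=0$ that are excluded there. The assumptions on $P_0$ and on the
$c_i$ are the same. In place of \eqref{growth}, \cite{GSS} assumes two
inequalities, called Properties 2.1 and 2.2 there. The second asks for constants
$c,C>0$ and a positive decreasing function $F\in L^q(0,\varrho)$ such that
\begin{equation}\label{GSSineq}
 c\,m\int_\Omega|\DPa(\bphi)|\le\int_\Omega\DPa(\bphi)\cdot(\bphi-\bphi_\Omega)
 +C(\bphi_\Omega\cdot\one)(1+F(m)),\qquad m:=\min_i(\phi_i)_\Omega,
\end{equation}
for all measurable $\bphi:\Omega\to\simap$ with
$\bphi_\Omega\cdot\one\le\varrho$. Taking $\bphi$ constant and using
$mF(m)^q\le\int_0^\varrho F^q$ gives \eqref{growth}. Hence \eqref{growth} holds
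for every potential admitted in \cite{GSS}.
\end{remark}

\begin{remark}\label{rem:tacit}
We have made explicit two facts that the proof in \cite{GSS} uses without listing
them as assumptions. Both hold for \eqref{FH}.

The first is the maximal monotonicity of $\DPa$, used in
\cite[Subsec.~3.1]{GSS}. Without it the theorem is false (see
Appendix~\ref{app:B1}).

The second is Property~\ref{ell}. The end of \cite[Subsec.~3.8]{GSS} obtains the
$\WW^{2,r}$-bound by referring to the scalar elliptic theory of \cite{GGW}. That
theory does not extend to all convex potentials of two variables: in
Appendix~\ref{app:B2} we construct one that meets every assumption of \cite{GSS},
as well as \ref{A1}, and violates Property~\ref{ell}. For such potentials we prove
all the assertions of \cite[Thm.~2.4]{GSS} except the $\WW^{2,r}$-regularity with
$r>2$, and we do not know whether that assertion is true.
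\end{remark}

\section{Proof of Theorem~\ref{thm}}\label{sec:proof}

We discretize in time and check by induction that the concentrations and the mean
values stay in the right range. Then we estimate $\bph$, the chemical potential
and the energy, in this order, and pass to the limit. Constants denoted by $C$
depend neither on the time step nor on the index $n$.

\subsection{The approximating problem}

For $\bu\in\HH$ set
\[
 \Phi(\bu):=\int_\Omega\Pa(\bu),\qquad E(\bu):=\tfrac12\|\nabla\bu\|^2+\Phi(\bu),
\]
with $E(\bu):=+\infty$ if $\bu\notin\VV$. The functional $E$ is proper, convex and
lower semicontinuous on $\HH$. Its domain consists of the $\simcl$-valued
functions in $\VV$. By convexity, $\DPa(\bz)\in\partial E(\bz)$ for every constant
$\bz\in\simap$. The next lemma is proved by a classical resolvent argument (cf.\
\cite[Thm.~4.4]{Brezis}).

\begin{lemma}\label{lem:sub}
If $\bw\in\partial E(\bu)$, then $\bu\in\WW$, $\bu\in\simap$ a.e.,
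$\bw=-\Delta\bu+\DPa(\bu)$, and
\begin{equation}\label{lap}
 \|\Delta\bu\|^2\le(\bw,-\Delta\bu).
\end{equation}
\end{lemma}

\begin{proof}
Since $\Pa$ is a countable supremum of affine functions, Jensen's inequality
$\Pa(J_\lambda\bv)\le J_\lambda(\Pa(\bv))$ holds whenever $\Phi(\bv)<\infty$.
Hence $\Phi(J_\lambda\bv)\le\Phi(\bv)$. For
$\bu_\lambda:=J_\lambda\bu=\bu+\lambda\Delta\bu_\lambda$ this gives
\[
 \lambda(\bw,\Delta\bu_\lambda)\le E(\bu_\lambda)-E(\bu)
 \le(\nabla\bu_\lambda,\nabla(\bu_\lambda-\bu))=-\lambda\|\Delta\bu_\lambda\|^2.
\]
Thus $\|\Delta\bu_\lambda\|\le\|\bw\|$, and letting $\lambda\to0$ we obtain
$\bu\in\WW$ and \eqref{lap}. Next, insert $\bu+s(J_\lambda\bv-\bu)$ in the
subgradient inequality, use the convexity of $\Phi$, and let $s\searrow0$. We get
\[
 (\bw+\Delta\bu,J_\lambda\bv-\bu)\le\Phi(J_\lambda\bv)-\Phi(\bu)
 \le\Phi(\bv)-\Phi(\bu).
\]
As $\lambda\to0$ this yields $\bw+\Delta\bu\in\partial\Phi(\bu)$, that is,
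$\bw+\Delta\bu\in\partial\Pa(\bu)$ a.e. The remaining claims follow because
$\partial\Pa$ is empty outside $\simap$.
\end{proof}

Set $k:=c_1+c_3$ and $c_0:=\min\{c_1,c_3\}\le k/2$. Let $\tau=T/N$ with
$k\tau\le1/2$, and let $t_n:=n\tau$. Let $(\bph^0,P^0,\bR^0)$ be the data in
\eqref{sys:4} and write $\bS^n:=\bS(\bph^n,P^n,\bR^n)$. For $n=1,\dots,N$ we
require
\begin{align}
 \label{d:PR}
 &P^n=J_\tau(P^{n-1}-\tau\bS^{n-1}\cdot\one),\qquad
  \bR^n=J_\tau(\bR^{n-1}-\tau\bS^{n-1}),\\
 \label{d:phi}
 &(\bph^n-\bph^{n-1},\bv)+\tau(\nabla\bmu^n,\nabla\bv)=\tau(\bS^{n-1},\bv)
  \qquad\forall\,\bv\in\VV,\\
 \label{d:mu}
 &\bmu^n=\bw^n+\DPb(\bph^{n-1}),\qquad \bw^n\in\VV\cap\partial E(\bph^n).
\end{align}

\begin{lemma}\label{lem:step}
Let $\bph^{n-1}\in\VV$ and $\bS^{n-1}\in\HH$, and set
$\bg:=\bph^{n-1}+\tau\bS^{n-1}$. If $\bg_\Omega\in\simap$, then
\eqref{d:phi}--\eqref{d:mu} has a solution, and $\bph^n_\Omega=\bg_\Omega$.
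\end{lemma}

\begin{proof}
The domain of $E$ is bounded in $\HH$, so $E^*$ is finite and Lipschitz continuous
on $\HH$. With $\bh:=\DPb(\bph^{n-1})\in\VV$, consider the continuous convex
functional
\[
 \bw\mapsto E^*(\bw)-(\bg,\bw)+\tfrac\tau2\|\nabla(\bw+\bh)\|^2,\qquad\bw\in\VV.
\]
Let $\delta:=\operatorname{dist}(\bg_\Omega,\partial\simap)$. Given $\bw$, choose
$\bz\in\simcl$ with $(\bz-\bg_\Omega)\cdot\bw_\Omega=\delta|\bw_\Omega|$. Then
\[
 E^*(\bw)-(\bg,\bw)\ge(\bz-\bg,\bw)-E(\bz)
 \ge\delta|\Omega||\bw_\Omega|-C\|\bg\|\|\nabla\bw\|-C.
\]
So the functional is coercive and has a minimizer $\bw$. Comparing $\bw$ with
$\bw+s\bv$, using the convexity of $E^*$, and letting $s\searrow0$, we find
\[
 (\bg,\bv)-\tau(\nabla(\bw+\bh),\nabla\bv)\le E^*(\bw+\bv)-E^*(\bw)\le C\|\bv\|
 \qquad\forall\,\bv\in\VV.
\]
The left-hand side therefore equals $(\bu,\bv)$ for some $\bu\in\HH$. By density
$\bu\in\partial E^*(\bw)$, that is, $\bw\in\partial E(\bu)$. We take $\bph^n:=\bu$
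and $\bw^n:=\bw$. Constant test functions give $\bph^n_\Omega=\bg_\Omega$.
\end{proof}

\subsection{Bounds on the concentrations and on the mean values}

Put $\vartheta:=1-k\tau$. Since $k\tau\le1/2$, we have
$e^{-2kT}\le\vartheta^n\le1$ for $0\le n\le N$.

\begin{lemma}\label{lem:inv}
The scheme \eqref{d:PR}--\eqref{d:mu} has a solution. For $0\le n\le N$ and
$i=1,2$, it satisfies $E(\bph^n)<\infty$ and
\begin{align}
 \label{inv:1}
 &\tfrac\kappa4\vartheta^n\le P^n,R^n_i\le1,\qquad
  |R_1^n+R_2^n-P^n|\le1-\kappa\qquad\text{a.e.\ in }\Omega,\\
 \label{inv:2}
 &(\varphi^n_i)_\Omega\ge c_0c_*^2\vartheta^nt_n,\qquad
  \bph^n_\Omega\cdot\one+P^n_\Omega=(P_0)_\Omega.
\end{align}
In particular, $P^n,R_i^n\ge2c_*$ and $|\bS^n|\le C$.
\end{lemma}

\begin{proof}
The case $n=0$ follows from $\kappa/2\le P_0\le1-\kappa/2$. Assume the claim at
level $n-1$, and omit the superscript $n-1$. If $a\in[0,1]$ and
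$b\ge\kappa-(1-a)$, then $ab-\kappa\ge-(\kappa+a)(1-a)\ge-2(1-a)$. By
\eqref{inv:1}, this applies to $(a,b)=(R_i,P)$ and to $(a,b)=(P,R_1+R_2)$. Since
$0\le\varphi_i\le1$ and $c_2+c_4=c_0\kappa$, we obtain
\begin{align*}
 -k(1-R_i)&\le c_0(PR_i-\kappa)\le S_i\le kR_i,\\
 -k(1-P)&\le c_0\big(P(R_1+R_2)-\kappa\big)\le\bS\cdot\one\le kP.
\end{align*}
Hence $\vartheta R_i\le R_i-\tau S_i\le1$ and
$\vartheta P\le P-\tau\bS\cdot\one\le1$. Moreover,
$R_1^n+R_2^n-P^n=J_\tau(R_1+R_2-P)$. As $J_\tau$ preserves order and constants,
\eqref{inv:1} holds at level $n$.

For $\bg=\bph+\tau\bS$ we have
\[
 (g_i)_\Omega\ge\vartheta(\varphi_i)_\Omega+\tau c_0c_*^2
 \ge c_0c_*^2\vartheta^nt_n>0,
 \qquad \bg_\Omega\cdot\one=(P_0)_\Omega-P^n_\Omega<1.
\]
Thus $\bg_\Omega\in\simap$, and Lemma~\ref{lem:step} provides $\bph^n$ together
with \eqref{inv:2}.
\end{proof}

Consequently, there is $\gamma\in(0,\kappa/(8T)]$, independent of $\tau$, such that
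\begin{equation}\label{mean}
 (\varphi_i^n)_\Omega\ge2\gamma t_n\quad(i=1,2),\qquad
 \bph^n_\Omega\cdot\one\le1-\kappa/2.
\end{equation}

\subsection{Linear growth of the phase variable}

By \eqref{lap} and $\int_\Omega\Delta\bph^n=\zero$,
\begin{align*}
 (\nabla\bmu^n,\nabla\bph^n)
 &=\big(\bw^n+\DPb(\bph^{n-1})-\DPb(\zero),-\Delta\bph^n\big)\\
 &\ge\|\Delta\bph^n\|^2-L_0\|\bph^{n-1}\|\|\Delta\bph^n\|
 \ge-\tfrac14L_0^2\|\bph^{n-1}\|^2.
\end{align*}
We test \eqref{d:phi} by $\bph^n$. Since $\bph^{n-1}$ and $\bS^{n-1}$ are uniformly
bounded, we get
\[
 \|\bph^n\|^2-\|\bph^{n-1}\|^2\le C\tau\big(\|\bph^n\|+\|\bph^{n-1}\|\big).
\]
Therefore $\|\bph^n\|\le\|\bph^{n-1}\|+C\tau$. As $\bph^0=\zero$, it follows that
\begin{equation}\label{linear}
 \|\bph^n\|\le Ct_n.
\end{equation}

\subsection{Estimating the chemical potential}

This is the key step. Fix $n\ge1$ and choose $\bz\in\erre^2$ such that
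\[
 |\bz-\bph^n_\Omega|=\gamma t_n,\qquad
 (\bz-\bph^n_\Omega)\cdot\bw^n_\Omega=\gamma t_n|\bw^n_\Omega|.
\]
By \eqref{mean} and \eqref{linear}, we have $\gamma t_n\le z_i\le Ct_n$ and
$z_1+z_2\le1-\kappa/4$. Hence $\bz\in\simap$ and
\[
 |\DPa(\bz)|\le Ct_n^{-1/q}.
\]
Indeed, if $z_1+z_2\le\varrho$, this follows from \eqref{growth}. Otherwise
$t_n\ge\varrho/C$, so that $\bz$ lies in a fixed compact subset of $\simap$.

Now $\bw^n\in\partial E(\bph^n)$ and $\DPa(\bz)\in\partial E(\bz)$. The
monotonicity of $\partial E$, the Poincar\'e--Wirtinger inequality and
\eqref{linear} give
\begin{align*}
 0&\le\big(\bw^n-\DPa(\bz),\bph^n-\bz\big)\\
  &=(\bw^n-\bw^n_\Omega,\bph^n)
    -|\Omega|\big(\bw^n_\Omega-\DPa(\bz)\big)\cdot(\bz-\bph^n_\Omega)\\
  &\le Ct_n\|\nabla\bw^n\|-|\Omega|\gamma t_n\big(|\bw^n_\Omega|-Ct_n^{-1/q}\big).
\end{align*}
The factor $t_n$ cancels. This bounds $|\bw^n_\Omega|$, and hence
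\begin{equation}\label{key}
 \|\bw^n\|_\VV\le C\big(\|\nabla\bw^n\|+t_n^{-1/q}\big).
\end{equation}

\subsection{Energy estimate}

We test \eqref{d:phi} by $\bw^n$. We use \eqref{key}, Young's inequality and the
bound $\|\nabla\bph^{n-1}\|^2\le2E(\bph^{n-1})$ to find
\begin{align*}
 E(\bph^n)-E(\bph^{n-1})&\le(\bw^n,\bph^n-\bph^{n-1})\\
 &\le-\tau\|\nabla\bw^n\|^2+\tau L_0\|\nabla\bph^{n-1}\|\|\nabla\bw^n\|
   +C\tau\|\bw^n\|\\
 &\le-\tfrac\tau2\|\nabla\bw^n\|^2+C\tau\big(E(\bph^{n-1})+1+t_n^{-2/q}\big).
\end{align*}
Since $q>2$, we have $\sum_{n=1}^N\tau t_n^{-2/q}\le\int_0^Tt^{-2/q}\,dt<\infty$.
The discrete Gronwall lemma, followed by \eqref{key} and \eqref{d:mu}, yields
\begin{equation}\label{est:1}
 \max_{n}\|\bph^n\|_\VV^2
 +\sum_{n=1}^N\tau\big(\|\bw^n\|_\VV^2+\|\bmu^n\|_\VV^2\big)\le C.
\end{equation}
Testing $P^n-\tau\Delta P^n=P^{n-1}-\tau\bS^{n-1}\cdot\one$ by $P^n$ gives
$\|P^n\|^2-\|P^{n-1}\|^2+2\tau\|\nabla P^n\|^2\le C\tau$, and the same holds for
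$\bR^n$. Let $u^n$ be any of the five components of $(\bph^n,P^n,\bR^n)$. Summing
over $n$, and then reading the difference quotients off
\eqref{d:PR}--\eqref{d:phi}, we conclude that
\begin{equation}\label{est:2}
 0\le u^n\le1,\qquad
 \sum_{n=1}^N\tau\Big(\|u^n\|_V^2
 +\Big\|\frac{u^n-u^{n-1}}\tau\Big\|_{V^*}^2\Big)\le C.
\end{equation}

\subsection{Passing to the limit}

Let $\hat u_\tau$ be the piecewise affine interpolant of $(u^n)$. Let
$\overline u_\tau$ and $\underline u_\tau$ be equal to $u^n$ and $u^{n-1}$,
respectively, on $(t_{n-1},t_n]$. The embedding $H\subset V^*$ is compact. By
\eqref{est:2} and the Arzel\`a--Ascoli theorem, along a subsequence $\tau\to0$,
\[
 \hat u_\tau\to u\quad\text{in }C^0([0,T];V^*)
 \text{ and weakly in }H^1(0,T;V^*).
\]
Since $\|\overline u_\tau-\hat u_\tau\|_{V^*}\le C\tau^{1/2}$, also
$\overline u_\tau\to u$ in $L^\infty(0,T;V^*)$ and weakly in $L^2(0,T;V)$. The
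inequality $\|v\|^2\le\|v\|_V\|v\|_{V^*}$ then gives $\overline u_\tau\to u$ in
$L^2(Q)$. The same is true of $\underline u_\tau$, which is bounded and equals
$\overline u_\tau(\cdot-\tau)$ on $(\tau,T)$.

This defines $(\bph,P,\bR)$. These functions satisfy \eqref{sys:4} and
$2c_*\le P,R_i\le1$. By \eqref{est:1}, $\bph\in L^\infty(0,T;\VV)$, and we may
assume that
\[
 \overline\bw_\tau\rightharpoonup\bw,\qquad
 \overline\bmu_\tau\rightharpoonup\bmu=\bw+\DPb(\bph)
 \qquad\text{in }L^2(0,T;\VV).
\]
The sources converge in $L^2(Q)$, because $\bS$ is Lipschitz continuous on bounded
sets. Hence \eqref{d:PR}--\eqref{d:phi} become \eqref{weak} in the limit. By lower
semicontinuity, the inequality
\[
 \int_0^TE(\overline\bph_\tau)+\int_0^T(\overline\bw_\tau,\bv-\overline\bph_\tau)
 \le\int_0^TE(\bv),\qquad\bv\in L^2(0,T;\HH),
\]
also passes to the limit. Thus $\bw(t)\in\partial E(\bph(t))$ for a.e.\ $t$.
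Lemma~\ref{lem:sub} now shows that $\bph\in\simap$ and
$\bmu=-\Delta\bph+\Psi_\bph(\bph)$ a.e.\ in $Q$. It also gives
\[
 \|\Delta\bph\|^2\le(\nabla\bw,\nabla\bph)\le C\|\nabla\bw\|
 \qquad\text{a.e.\ in }(0,T),
\]
so that $\bph\in L^4(0,T;\WW)$. Finally, if Property~\ref{ell} holds, we apply it
with $\bff=\bw(t)$ and obtain $\bph\in L^2(0,T;\WW^{2,r}(\Omega))$.
Theorem~\ref{thm} is proved.\qed

\appendix

\section{Proof of Proposition~\ref{prop:ell}}\label{app:A}

We test by powers of the singular terms, as in the scalar case \cite{GGW}, but
treat the three phases together. Related estimates for multi-component systems are
in \cite{Garcke,GGPS}. We may assume $r\ge2$. Set $u_0:=1-u_1-u_2$ and
$a_j:=-\psi_j'(u_j)$ for $j=0,1,2$. Since $V\subset L^r(\Omega)$,
\begin{equation}\label{ell:eq}
 -\Delta u_i+a_0-a_i=\tilde f_i,\qquad
 \|\tilde f_i\|_{L^r(\Omega)}\le C(1+\|\bff\|_\VV),\qquad i=1,2.
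\end{equation}
Let $K:=\max_j|\psi_j'(1/3)|$. For $\ell>0$, put
$m_j:=\min\{(a_j-K)_+,\ell\}$ and $M:=\max_jm_j$. Each $m_j$ is a bounded,
nonincreasing, Lipschitz function of $u_j$. At every point some $u_j$ is at least
$1/3$, and the corresponding $m_j$ vanishes. Hence
$M\le|m_0-m_1|+|m_0-m_2|$.

Test \eqref{ell:eq} by $m_0^{r-1}-m_i^{r-1}$ and sum over $i=1,2$. The Laplacians
contribute $-\sum_{j=0}^2(\nabla u_j,\nabla m_j^{r-1})\ge0$. The truncation is
nondecreasing and $1$-Lipschitz, so
\[
 (a_0-a_i)(m_0^{r-1}-m_i^{r-1})\ge|m_0-m_i|\,|m_0^{r-1}-m_i^{r-1}|\ge|m_0-m_i|^r.
\]
It follows that
\[
 2^{1-r}\int_\Omega M^r\le\int_\Omega\big(|\tilde f_1|+|\tilde f_2|\big)M^{r-1},
\]
and therefore $\|M\|_{L^r(\Omega)}\le C(1+\|\bff\|_\VV)$. Let $\ell\to\infty$.
Since $a_j\ge-\psi_j'(1)$, the same bound holds for each $a_j$, and by
\eqref{ell:eq} for $\Delta\bu$. As $\bu$ is bounded, the $L^r$-regularity of the
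Neumann Laplacian completes the proof.\qed

\section{On the assumptions on the potential}\label{app:B}

Here we justify Remark~\ref{rem:tacit}.

\subsection{Maximal monotonicity cannot be dropped}\label{app:B1}

Take $\Pa=0$ on $\simcl$ and $\Pb(\bz)=-\frac K2|\bz|^2$. This potential satisfies
the assumptions printed in \cite{GSS}. Choose an admissible $P_0$ for which
$P_0(1-P_0)$ is not constant. Then there are $e\in W$ and $\nu>0$ with
$-\Delta e=\nu e$ and $(P_0(1-P_0),e)>0$. Suppose that a solution as in
Theorem~\ref{thm} exists for every $K$. Then $a:=(\varphi_1,e)$ solves
\[
 a'=\omega a+b,\qquad a(0)=0,\qquad\text{where }
 \omega:=\nu(K-\nu)-c_2,\quad b:=c_1(PR_1,e).
\]
The functions $P$ and $R_1$ solve heat equations with fixed initial data and with
sources bounded independently of $K$. Hence $b\ge b(0)/2>0$ on an interval
$[0,t_*]$ that does not depend on $K$. Thus $a(t_*)\to\infty$ as $K\to\infty$,
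which contradicts $0\le\varphi_1\le1$.

\subsection{Property~\ref{ell} is not automatic}\label{app:B2}

\begin{proposition}
There is a function $\Pa$ that satisfies \ref{A1} and Properties 2.1--2.2 of
\cite{GSS}, and for which the estimate in Property~\ref{ell} fails for every
$r>4$.
\end{proposition}

\begin{proof}
\textsc{The potential.}
Fix a smooth convex function $\chi$ with $\chi=0$ on $(-\infty,0]$, $\chi'>0$ on
$(0,\infty)$, and $\chi'=1$ on $[1,\infty)$. Write the points of $\simcl$ as
$(\frac12+s,y)$. For $\eps\in(0,1)$ set
\[
 X:=\frac s{\eps^4},\quad Y:=\frac y{\eps^3},\quad \rho:=\sqrt{X^2+Y^2},\quad
 p:=\frac{1/8-Y}{\eps^4},\quad
 \Theta_\eps:=\eps^6\big[\rho+\chi(p-\rho)\big].
\]
The bracket is convex in $(p,\rho)$ and nondecreasing in $\rho$, so $\Theta_\eps$
is convex. It is smooth for $y>0$, and $0\le\Theta_\eps\le C\eps^2$. If
$y\ge\eps^3/8$ or $|s|\ge1/8$, then $p\le\rho$, and hence
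\begin{equation}\label{far}
 \Theta_\eps=\eps^2\sqrt{s^2+\eps^2y^2},\qquad
 |\nabla\Theta_\eps|\le\eps^2,\qquad|D^2\Theta_\eps|\le\eps/y.
\end{equation}
Let $\eps_1:=1/10$, $\eps_{j+1}:=e^{-1/\eps_j}$, and
$\Pa:=\Psi_{\rm FH}+\sum_j\Theta_{\eps_j}$. The series converges uniformly on
$\simcl$ and locally in $C^2$ on $\simap$. Its sum is convex and has bounded
gradient on $\{z_1\le3/8\}$. At boundary points, the derivative of $\Pa$ towards
the interior is still $-\infty$. So \ref{A1} holds.

Let $\bz,\bar\bz\in\simap$ and
$0<\delta<\operatorname{dist}(\bar\bz,\partial\simap)$. Monotonicity, applied to
$\bz$ and the point at distance $\delta$ from $\bar\bz$ in the direction of
$\DPa(\bz)$, gives
\[
 \delta|\DPa(\bz)|\le\DPa(\bz)\cdot(\bz-\bar\bz)
 +(\delta+|\bz-\bar\bz|)\max_{|\bz'-\bar\bz|=\delta}|\DPa(\bz')|.
\]
For $\bar\bz$ in a compact set and $\delta$ fixed, the last term is bounded, and
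this is Property 2.1 of \cite{GSS}. Now take $\bz=\bphi(x)$,
$\bar\bz=\bphi_\Omega$ and $\delta=m/2$. Integrating, and using
$\int_\Omega|\bphi-\bphi_\Omega|\le2|\Omega|\,\bphi_\Omega\cdot\one$, we get
\eqref{GSSineq} with $\varrho=1/8$ and $F(m)=|\ln(m/2)|$.

\smallskip
\textsc{A curve in the simplex.}
Let $Z$ be the solution of
\[
 Z''(X)=\chi'\big(Z(X)-\sqrt{X^2+1/64}\big),\qquad
 Z(0)=\tfrac18+\beta,\qquad Z'(0)=0.
\]
It is even and convex, and it is constant if $\beta=0$. Fix $\beta>0$ so small
that $Z(1)\le1/2$ and $Z'(1)\le1/2$. Then $Z''(0)>0$, while for $|X|\ge1$ we have
$Z''=0$ and $Z\le|X|/2$. For $\eps=\eps_n$ with $n$ large, and for $|s|\le1/32$,
define
\[
 \bU(s):=\big(\tfrac12+s,\;\eps^3Y\big),\qquad
 Y:=\tfrac18-\eps^4Z(s/\eps^4)\in\big[\tfrac1{16},\tfrac18\big].
\]
Along this curve $p=Z$, $\bU'$ is bounded, $\bU''=(0,-Z''/\eps)$, and
\[
 -\bU''+\nabla\Theta_\eps(\bU)
 =\frac{1-\chi'(Z-\rho)}\rho\,(\eps^2X,\eps^3Y)
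 +\frac1\eps\big(0,\;Z''-\chi'(Z-\rho)\big).
\]
The first term on the right is bounded, and its $X$-derivative is
$O(\eps^2/(1+|X|))$. The second vanishes for $|X|\ge1$. By the equation for $Z$,
it is $O(\eps^3)$ in $C^1([-1,1])$ as a function of $X$.

We now evaluate the other terms of $\DPa$ along $\bU$. By \eqref{far}, the sum
over $j>n$ is bounded together with its $s$-derivative. For $j<n$, the argument of
$\chi$ exceeds $1$, so $\nabla\Theta_{\eps_j}=(0,-1/\eps_j)$, and these constants
add up to $O(|\ln\eps|)$. The gradient of $\Psi_{\rm FH}$ is $O(|\ln\eps|)$ and has
bounded $s$-derivative. Altogether, $\bG:=-\bU''+\DPa(\bU)$ satisfies
\[
 |\bG|\le C|\ln\eps|,\qquad |\bG'|+|\bU''|\le C+\frac{C\eps^2}{\eps^4+|s|}.
\]
The last fraction is bounded in $L^2(\erre)$ uniformly in $\eps$.

\smallskip
\textsc{Conclusion.}
Choose a smooth function $\eta:\overline\Omega\to[-\frac1{32},\frac1{32}]$ that is
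constant near $\Gamma$, vanishes exactly on a sphere inside $\Omega$, and equals
the signed distance from this sphere near it. Then $\bu:=\bU\circ\eta\in\WW$ takes
values in $\simap$. For large $n$ we have $|\nabla\eta|=1$ wherever
$\bU''(\eta)\ne\zero$. Hence $\Delta\bu=\bU''(\eta)+\bU'(\eta)\Delta\eta$ and
$\bff=\bG(\eta)-\bU'(\eta)\Delta\eta$. Therefore, for some $c>0$,
\[
 \|\bff\|_\VV\le C|\ln\eps_n|,\qquad
 \|\Delta\bu\|_{L^r(\Omega)}\ge c\,\eps_n^{4/r-1}-C.
\]
If $r>4$, this contradicts the estimate in Property~\ref{ell} as $n\to\infty$.
\end{proof}

\end{document}
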